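# Reducing non-stationary reinforcement learning to sequential estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reinforcement learning along one trajectory of a communicating Markov decision process whose rewards and transitions change over time. The agent is told neither the largest diameter $D$, nor the number $L$ of stationary segments, nor the total variation $\Delta$. The best previous regret bound in this setting, due to Wei and Luo, contains an extra term of order $T^{3/4}$. We remove this term by starting confidence sequences for the model at random times, and restarting once no model belongs to all of them. With $S$ states and $A$ actions, the regret is $\min\{\sqrt{DSALT},\ \sqrt{DSAT}+(DSA\Delta)^{1/3}T^{2/3}\}$, up to logarithmic factors and explicit lower-order terms. These leading terms match the lower bounds in every parameter. We also show that the diameter cannot be replaced by an unknown bias span.

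## 1 Introduction

This paper concerns *non-stationary reinforcement learning* with the average-reward criterion. An agent moves among $S$ states using $A$ actions, and is never reset. A *model* $M=(r,p)$ is a Markov decision process (MDP): it assigns to each pair $z=(s,a)$ a mean reward $r(z)\in[0,1]$ and a next-state distribution $p(z)$. The environment fixes models $M_t=(r_t,p_t)$, $1\le t\le T$, in advance.

- In round $t$, the agent observes $s_t$ and chooses $a_t$. Writing $z_t=(s_t,a_t)$, it receives $R_t\in[0,1]$ with conditional mean $r_t(z_t)$ and moves to $s_{t+1}\sim p_t(z_t)$.
- Every $M_t$ is communicating, that is, it has finite diameter. The diameter $D(M)$ is the smallest number $d\ge1$ such that any state can be reached from any other in expected time at most $d$.

Let $D=\max_tD(M_t)$, and let $g(M)$ be the optimal long-run average reward, or *gain*, of $M$. The *dynamic regret* is
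$$\mathrm{Reg}=\sum_{t=1}^T\big(g(M_t)-R_t\big).$$
Abrupt change is measured by $L=1+\#\{t:M_{t+1}\ne M_t\}$. To measure gradual change on an interval $I$, put
$$d_x(M,M')=\max_z|r(z)-r'(z)|+x\max_z\|p(z)-p'(z)\|_1,\qquad \Delta(I)=\sum_{t,\,t+1\in I}d_D(M_t,M_{t+1}).$$
Thus $\Delta:=\Delta([1,T])=\Delta_r+D\Delta_p$, where $\Delta_r$ and $\Delta_p$ are the usual variations of rewards and transitions.

**Problem 1.1 (Prior-free rates).** Without knowing any of $D$, $L$ and $\Delta$, attain both of the following, up to logarithms and factors polynomial in $D,S,A$:

- regret $\sqrt{LT}$;
- regret $\sqrt T+\Delta^{1/3}T^{2/3}$.

**Problem 1.2 (Minimax rates).** Attain the optimal dependence of these rates on $D$, $S$ and $A$.

The study of changing MDPs in this form goes back to Jaksch, Ortner and Auer (2010), who obtained the rate $L^{1/3}T^{2/3}$ for known $L$. Ortner, Gajane and Auer (2019) treated gradual change with known local variations. Cheung, Simchi-Levi and Zhu (2020) obtained a $T^{3/4}$ rate with no prior knowledge.

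The strongest result we know of is the MASTER algorithm of Wei and Luo (2021). It attains both rates in Problem 1.1 if $D$ is known, and either rate if the corresponding $L$ or $\Delta$ is known. For abrupt changes its bound is of order $DS\sqrt{ALT}$. When all three quantities are unknown, it pays an additional $T^{3/4}$. To our knowledge, Problem 1.1 has remained open since then, and Problem 1.2 has been open even with all three quantities known. Sharp results exist for stationary MDPs (Zhang and Ji, 2019; Boone and Zhang, 2024; Zamir, Zurek and Chen, 2026) and for non-stationary shortest-path problems, which have resets (Chen and Luo, 2022).

The difficulty is that a long spell of poor rewards has two explanations. The model may have changed, or its diameter may be larger than the agent thought. We address this with an idea of Shekhar and Ramdas (2023), who detect changes from an unknown parameter by starting confidence sequences repeatedly and stopping when they have no point in common.

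**Definition 1.3 (Confidence sequence).** A confidence sequence (CS) for a parameter is a sequence of sets, each computed from the data seen so far, that contains the parameter at all times simultaneously with a prescribed probability.

**Remark 1.4.** An empty intersection is evidence of a change. We also use the other half of the rule. A nonempty intersection supplies one model that satisfies all the confidence inequalities. Every deterministic consequence of these inequalities then holds, even if that model never generated any of the data.

**Contributions.** We construct an agent (Definition 2.3) that solves Problem 1.1. The same agent solves Problem 1.2 up to logarithms and explicit lower-order terms (Theorem 2.7). Its main new component is a *probe*, which checks an upper bound on the gain to accuracy $\epsilon$ in about $DSA/\epsilon^2$ rounds. The conclusion of a probe is valid whatever the diameter of the current model. We also prove that no analogous guarantee is possible for an unknown bias span (Proposition 2.10). Section 3 compares our scheme with MASTER and records the ideas that we borrow.

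## 2 Our proposed reduction

For a function $v$ on the states, let $\mathrm{sp}(v)=\max v-\min v$. At a pair $z=(s,a)$, and for distributions $p,q$ on the states, write
$$\nabla_qv=\sum_xq(x)\big(v(x)-v(s)\big),\qquad \Gamma_qv=\sum_xq(x)\big(v(x)-v(s)\big)^2,$$
$$\mathrm{hel}(p,q)=\sum_x\big(\sqrt{p(x)}-\sqrt{q(x)}\big)^2.$$
We omit the argument $z$ when it is clear.

A compact product set of models $\mathcal P=\prod_z\mathcal P(z)$ can be viewed as an MDP whose controller picks both an action and an element of $\mathcal P(z)$. Its diameter satisfies $D(\mathcal P)\le D(M)$ for every $M\in\mathcal P$. To *plan with bonus $b$* means to solve
$$G+v(s)=\max_a\ \max_{(\rho,q)\in\mathcal P(s,a)}\Big\{\rho+b(s,a)+\sum_xq(x)v(x)\Big\}\tag{1}$$
for $G=G(b)$ and $v$, and to play maximizing actions until the next plan.

Fix $\alpha\in(0,1)$ and let $\iota=\lceil c_0\log(2SAT/\alpha)\rceil$, where $c_0$ is a sufficiently large absolute constant. The notation $O(\cdot)$ hides absolute constants independent of $c_0$, and $\tilde O(\cdot)$ also hides a fixed power of $\iota$. Given a guess $B$ of the diameter, set
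$$\epsilon_j=2^{-j-4},\qquad H=2^{11}B,\qquad \Lambda=HSA\iota^3,$$
$$\ell_j=\Lambda/\epsilon_j^2,\qquad N_j=\ell_j\lceil S\epsilon_j\rceil,\qquad m_j=H\iota^2(S+1/\epsilon_j).$$
These choices give $N_{j+1}\le4N_j$ and
$$\tfrac12m_jSA\iota\le\Lambda\max\{S,1/\epsilon_j\}\le\epsilon_jN_j\le\Lambda(S+1/\epsilon_j)=m_jSA\iota.\tag{2}$$
Finally, let $\Psi[u]=\bar u+4\bar u^2/H$, where $\bar u=u-\min u$.

Each round is played by a *routine*, which is either a learner or a probe and has a level $j\ge1$. Every routine starts a new CS on its own rounds. The CS involves functions $f_j$ constructed in Definition 2.2.

**Definition 2.1 (The CS of a routine).** Suppose that a routine of level $j$ has played $N$ rounds, and write $\epsilon=\epsilon_j$. Among these rounds, let $n(z)$ count the visits to $z$. Let $\hat p(z)$ be the empirical next-state distribution at $z$, and let $\hat y_f(z)$ be the average of $R_t+f(s_{t+1})-f(s_t)$ at $z$. Let $v_t$ be the solution of (1) in use at round $t$, and put $\Psi_t=\Psi[v_t-f_{j-1}]$.

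The confidence set consists of the models $(r,p)$ satisfying
$$\mathrm{hel}(\hat p,p)\le\frac{S\iota}{n}+\frac\epsilon H,\tag{C1}$$
$$|\hat y_f-r-\nabla_pf|\le\frac\epsilon H\Gamma_pf+\frac{H\iota}{\epsilon n}+\epsilon,\tag{C2}$$
$$\sum_t\Big(\nabla_p\Psi_t-\frac1H\Gamma_p\Psi_t\Big)(z_t)\le\sum_t\big(\Psi_t(s_{t+1})-\Psi_t(s_t)\big)+H\iota+\epsilon N.\tag{C3}$$
Conditions (C1) and (C2) are imposed at every pair with $n\ge1$. A learner uses $f=f_{j-1}$, and a probe uses both $f=f_{j-1}$ and $f=f_j$.

**Definition 2.2 (Learners and probes).**

- A *learner* of level $j$ plans at its first round, and again whenever one of its counts has reached a power of two. Its bonus is $\theta w$, where $w=m_j/\max\{n,1\}$ and $\theta$ is the largest number in $[0,1]$ with $G(\theta w)\le2$. At the end of its stage it plans once more, obtaining $(\gamma,h_j)$ with $\min h_j=0$. It outputs
$$w_j=w,\qquad\gamma_j=\gamma+\epsilon_j,\qquad f_j=h_j-128\epsilon_jh_j^2/H.$$
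- A *probe* of level $j$ maintains $U=\{z:n(z)w_j(z)<4H\iota/\epsilon_j\}$, using its own counts, and is *finished* when $U=\emptyset$. Until then, it plans at its first round and whenever $U$ has changed. Its bonus is $b=\theta w_j\mathbf 1_U-w_j$, where $\theta\ge0$ is chosen so that $G(b)=\gamma_{j-1}+8\epsilon_j$.

The function $f_j$ will certify that the gain is at most $\gamma_j$. A probe collects enough fresh data to check this certificate again.

**Definition 2.3 (The repeated-CS agent).** Time is divided into epochs, epochs into runs, and runs into stages.

A *run* starts with $B=1$, $\gamma_0=1$ and $f_0=w_0=0$. It maintains the intersection $\mathcal C$ of all confidence sets produced so far by its routines. All planning uses the current product set $\mathcal P\supseteq\mathcal C$, defined in the same way from (C1) and (C2) alone. Stage $k=1,2,\dots$ lasts $N_k$ rounds and has one learner, of level $k$.

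- For each $1\le j\le k-2$, cut the stage into *slots* of length $\ell_j$, arranged in groups of $2^{k-j}$ consecutive slots. In each group, independently select one slot uniformly at random and assign it a new probe of level $j$.
- Each round is played by the lowest-level unfinished probe whose slot contains it. If there is none, the learner plays.
- Before every plan of stage 1, including the last, check that $D(\mathcal P)\le B$. If this fails, double $B$, discard the run's data, and begin stage 1 again.

An *epoch* consists of $\iota$ periods of length $2$, then $\iota$ periods of length $4$, then $\iota$ periods of length $8$, and so on. One round is drawn independently and uniformly from the first half of each period. At that round a new run replaces the current one.

The agent raises an *alarm*, and starts a new epoch, as soon as either

1. $\mathcal C=\emptyset$; or
2. the current guess exceeds $16$ times the guess with which an earlier run of the epoch completed stage 1.

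The second alarm applies the intersection rule to the diameter: it fires when two runs give incompatible estimates. Our first result makes Remark 1.4 precise. It assumes nothing about how the observations were generated.

**Theorem 2.4 (Consequences of a nonempty intersection).** *Every step of a run is well defined as long as $\mathcal C\ne\emptyset$. At any such time, the following hold for every $M\in\mathcal C$.*

*(a) If stage 1 is complete, then $D(M)\le4B$. For every completed stage $j$,*
$$g(M)\le\gamma_j\le g(M)+22\epsilon_j.$$

*(b) Over the rounds played so far in any stage $k\ge2$, we have $\sum_t(\gamma_{k-1}-R_t)\le O(k\epsilon_kN_k)$.*

*(c) Every probe whose slot has ended is finished. If a communicating model $M'$ lies in the final confidence set of a finished probe of level $j$, then $g(M')\le\gamma_j+3\epsilon_j$.*

We prove this in Section 4.1.

**Remark 2.5.** Part (c) places no bound on $D(M')$, which is why the agent can test its estimate of the gain without knowing $D$. Conditions (C1)–(C3) are convex in $(r,p)$, so the first alarm is a convex feasibility test. We assume exact planning and make no claim about running time.

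### 2.1 Analyzing the dynamic regret

The terms proportional to $\epsilon$ in Definition 2.1 allow the CSs to tolerate a small drift.

**Proposition 2.6 (Coverage under drift).** *With probability at least $1-\alpha/2$, the following holds for all routines, times and models $M$. If a routine has level $j$, and $d_H(M,M_t)\le\epsilon_j/2$ for every round $t$ it has played so far, then $M$ lies in its current confidence set.*

Combining coverage with Theorem 2.4 gives our main result.

**Theorem 2.7 (Dynamic regret).** *The agent of Definition 2.3 uses only $S,A,T$ and $\alpha$. With probability at least $1-\alpha$, it satisfies both*
$$\mathrm{Reg}\le\tilde O\Big(\sqrt{DSALT}+DS^2AL\Big)\tag{3}$$
*and*
$$\mathrm{Reg}\le\tilde O\Big(\sqrt{DSAT}+(DSA\Delta)^{1/3}T^{2/3}+DS^2A+S\sqrt{DA\Delta T}\Big).\tag{4}$$

The proofs are in Sections 4.2 and 4.3.

**Remark 2.8.** Since $\mathrm{Reg}\le T$, the theorem implies, for all values of the parameters,
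$$\mathrm{Reg}\le\tilde O\Big(\min\big\{S\sqrt{DALT},\ S\sqrt{DAT}+(DS^2A\Delta)^{1/3}T^{2/3}\big\}\Big).$$
This solves Problem 1.1. Even this weaker form saves a factor $\sqrt D$ over the bound $DS\sqrt{ALT}$ that MASTER attains with prior knowledge.

**Remark 2.9.** Suppose that $S,A\ge10$, $D\ge20\log_AS$ and $T\ge DSA$. Jaksch et al. (2010, Theorem 5) show that every agent has expected regret $\Omega(\sqrt{DSAT})$ on some stationary MDP with these parameters, from any initial state. Choosing such an MDP in turn for each of $L$ blocks gives $\Omega(\sqrt{DSALT})$ when $\lfloor T/L\rfloor\ge DSA$. Hence (3) is optimal up to logarithms once $T\ge DS^3AL$.

For gradual change, Mao et al. (2021) give the lower bound $\Omega((D^2SAV)^{1/3}T^{2/3})$ in terms of $V=\Delta_r+\Delta_p$. Since $\Delta\le DV$, the $T^{2/3}$ term of (4) matches it. The first two terms of (4) dominate the others once $T\ge DS^3A\max\{1,S\Delta\}$. We do not claim optimality in $S$ for shorter horizons.

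### 2.2 A two-state example: the bias span cannot replace the diameter

The *bias span* of a model is the span of the solution of its optimality equation, and is at most its diameter. In stationary MDPs, an unknown bias span can replace $D$ in the leading term (Boone and Zhang, 2024), at a price only in lower-order terms (Zamir et al., 2026). A single change destroys this property.

**Proposition 2.10.** *For each $T$ there are communicating models $M^{\mathrm{pre}}$ and $M^h$, $1\le h\le T$, with two states and two actions, whose bias spans are $1/2$ and $h$, and which have the following property. Suppose that an agent has expected regret at most $\mathcal R>0$ when the model is always $M^{\mathrm{pre}}$. Then, on some sequence that switches at most once, from $M^{\mathrm{pre}}$ to $M^h$, its expected regret is at least*
$$\frac38\left\lfloor\frac{T}{\lceil16\mathcal R/h\rceil}\right\rfloor.$$

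The proof is in Section 4.4. Take $h$ to be a small power of $T$. Then $\mathcal R=\tilde O(\sqrt T)$ forces regret of order $h\sqrt T$, up to logarithms. So no agent that is ignorant of the largest bias span $h$ can guarantee $\tilde O(\sqrt{hT}+\mathrm{poly}(h))$, even if it knows that $L\le2$.

## 3 Connection to Wei and Luo's reduction to stationary learning

MASTER runs copies of an optimistic algorithm at random times and on several scales. Each copy yields a confidence interval for the gain, bounded below by its average reward and above by its optimistic estimate, up to error terms. One of MASTER's two tests can be read as checking whether these intervals intersect. The other checks that the rewards respect the algorithm's regret bound, and that bound depends on $D$.

We intersect confidence sets for the whole model. By Theorem 2.4, a nonempty intersection itself yields a diameter bound and a reward guarantee. Changes during stage 1 can still inflate the guess $B$. The random starting times of runs, together with the second alarm, limit how long an inflated guess survives.

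We close the comparison with two remarks.

- A better stationary algorithm would not by itself give (3). For a stationary bound $c_1\sqrt t+c_2$, the general theorem of Wei and Luo gives $(c_1+c_2/c_1)\sqrt{LT}$. A start-up cost $c_2=DS^2A$ therefore enters the leading term, because every copy pays it. A probe checks one fixed function and navigates with data already collected, so it avoids this cost.
- Several ingredients come from earlier work. Planning over a set of models is from Jaksch et al. (2010), and widening that set to absorb drift is from Cheung et al. (2020). Random replays on several scales are due to Auer, Gajane and Ortner (2019) and Chen et al. (2019). Wei and Luo give priority to the shortest replay and double a diameter guess. Tarbouriech et al. (2021) study prescribed sample counts and diameter estimation in stationary MDPs, and Ménard et al. (2021) use bonuses of order $1/n$. Our use of $f_{j-1}$ follows the reference-function idea of Zhang, Zhou and Ji (2020). Our quadratic corrections are a pointwise form of the total-variance argument of Azar, Munos and Kappen (2013).

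## 4 Deferred proofs from Section 2

We use three standard facts about a product set $\mathcal P$ of finite diameter (see Puterman, 1994; Jaksch et al., 2010). A single communicating model is a special case.

- **(F1)** Equation (1) has a solution. Moreover, $G(b)$ is the smallest $\gamma$ for which some $v$ satisfies $\rho+b+\nabla_qv\le\gamma$ at all pairs and all $(\rho,q)\in\mathcal P(z)$. In particular, $G$ is continuous in $b$, and nondecreasing in $b$ and in $\mathcal P$.
- **(F2)** If $\nabla_qv\le x$ for all such choices, where $x\ge0$, then $\mathrm{sp}(v)\le xD(\mathcal P)$.
- **(F3)** For each target state there is $u$ with $\mathrm{sp}(u)\le D(\mathcal P)$ such that every other state has a choice with $\nabla_qu\ge1$. Conversely, if every other state has a choice with $\nabla_qu\ge1/2$, the target can be reached in expected time at most $2\,\mathrm{sp}(u)$.

Fact (F2) and the converse in (F3) follow by optional stopping. In the first part of (F3), $-u$ is the optimal hitting time. A solution of (1) is obtained as a limit of centered discounted values, whose spans are bounded by (F2).

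### 4.1 Proof of Theorem 2.4

We begin with two calculations.

**Lemma 4.1.** *Fix a pair $(s,a)$ and distributions $p,q$.*

*(i) Suppose $\mathrm{sp}(u)\le32B$, and let $\sigma=1+8\bar u(s)/H\in[1,9/8]$. Then $\mathrm{sp}(\Psi[u])\le34B$ and*
$$\nabla_p\Psi[u]-\tfrac1H\Gamma_p\Psi[u]\ge\sigma\nabla_qu-H\,\mathrm{hel}(p,q).$$

*(ii) Suppose $0\le v\le8B$, $\epsilon\le1/2$ and $0\le\kappa\le128\epsilon/H$. Then $f=v-\kappa v^2$ satisfies $0\le f\le8B$, $\Gamma_pf\le\Gamma_pv$ and*
$$\nabla_pf=\tau\nabla_pv-\kappa\Gamma_pv,\qquad\text{where }\tau=1-2\kappa v(s)\in[1-\epsilon,1].$$

*Proof.* Both parts use $\nabla_p(v^2)=2v(s)\nabla_pv+\Gamma_pv$. Part (ii) follows because $x-\kappa x^2$ has slope in $[1-\epsilon,1]$ on $[0,8B]$.

For (i), the span bound is immediate, and the identity gives $\nabla_p\Psi[u]=\sigma\nabla_pu+4\Gamma_pu/H$. Write $q-p=2\sqrt p(\sqrt q-\sqrt p)+(\sqrt q-\sqrt p)^2$. By Cauchy–Schwarz,
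$$|\nabla_pu-\nabla_qu|\le2\sqrt{\Gamma_pu\cdot\mathrm{hel}(p,q)}+32B\,\mathrm{hel}(p,q)\le\frac{\Gamma_pu}{1152B}+1184B\,\mathrm{hel}(p,q).$$
After multiplication by $\sigma\le9/8$, this is at most $2\Gamma_pu/H+H\,\mathrm{hel}(p,q)$. Finally, $\Gamma_p\Psi[u]\le(9/8)^2\Gamma_pu\le2\Gamma_pu$. ∎

Fix $M=(r,p)\in\mathcal C$. It belongs to all earlier confidence sets of the run since the last doubling. We show by induction that, from the end of stage $j$ onwards,
$$0\le\gamma_j\le1+9(\epsilon_1+\dots+\epsilon_j)<2,\qquad0\le f_j\le8B,$$
and
$$\gamma_j-\rho-\nabla_qf_j\ge\frac{w_j}2+\frac{128\epsilon_j}H\Gamma_qf_j\quad\text{for all }z\text{ and }(\rho,q)\in\mathcal P(z).\tag{5}$$
These statements are trivial for $j=0$. Assume them for $j-1$, and write
$$\epsilon=\epsilon_j,\qquad f=f_{j-1},\qquad c(z)=\gamma_{j-1}-r-\nabla_pf.$$
Since $\epsilon_{j-1}=2\epsilon$, inequality (5) gives $0\le(\epsilon/H)\Gamma_pf\le c/256$.

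**Step 1. Two inequalities for any routine of level $j$.** Suppose that the routine has played $N$ rounds, which form $K$ stretches of consecutive rounds under one plan each. Let $(G_t,v_t,b_t)$ describe the plan at round $t$. Assume that $\mathrm{sp}(v_t)\le24B$; we verify this in Steps 2 and 5. Let $\omega_t$ be the value at $z_t$ of the planned $w$ for a learner, and of $w_j$ for a probe.

Let $(\rho,q)$ be the maximizer in (1) at $z_t$, and put $c'=\gamma_{j-1}-\rho-\nabla_qf\ge0$. At planning time, both $(r,p)$ and $(\rho,q)$ satisfied (C1) and (C2) for the learner of level $j$. Hence
$$H\,\mathrm{hel}(p,q)\le4\omega_t/\iota+4\epsilon,\qquad c-c'\le(c+c')/256+2\omega_t/\iota+2\epsilon.\tag{6}$$
If that learner had not yet visited $z_t$, these bounds are trivial because $\omega_t/\iota\ge2H$. The second bound implies $c'\ge0.99c-2\omega_t/\iota-2\epsilon$.

By (1), $\nabla_q(v_t-f)=G_t-\gamma_{j-1}-b_t+c'$. Apply Lemma 4.1(i) to $u=v_t-f$, sum over the rounds, and use (C3). The realized increments of $\Psi_t$ telescope to at most $H$ on each stretch. With $\sigma_t\in[1,9/8]$, we obtain
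$$0.99\sum_tc(z_t)+\sum_t\sigma_t\big(G_t-\gamma_{j-1}-b_t(z_t)\big)\le\frac6\iota\sum_t\omega_t+7\epsilon N+H(K+\iota).\tag{7}$$

Next, multiply the routine's own inequality (C2) by $n(z)$ and sum over pairs. Telescoping the increments of $f$ gives
$$\sum_t(\gamma_{j-1}-R_t)\le2\sum_tc(z_t)+\epsilon N+HK+\Lambda/\epsilon.\tag{8}$$

**Step 2. The learner produces a certificate.** At each of its plans, $D(\mathcal P)\le4B$. For $j=1$ this is checked by the agent, and for $j>1$ it follows from Step 3. Since $G(0)\le1$, the multiplier $\theta$ exists. Also $\nabla_qv_t\le2$ throughout $\mathcal P$, so (F2) gives $\mathrm{sp}(v_t)\le8B$.

Stage $j$ contains $\epsilon_i\epsilon N_j/\Lambda$ probes of level $i\le j-2$, whose slots occupy a fraction $2^{i-j}$ of the stage. The learner therefore plays at least half of a complete stage, and is interrupted at most $\epsilon N_j/\Lambda$ times. It plans at most $SA\iota$ times. By (2),
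$$H(K+\iota)\le3\epsilon N_j/\iota^2.$$
At the $i$-th visit to a pair, the planned value of $\max\{n,1\}$ is at least $i/2$. For large $c_0$, it follows that
$$\sum_t\omega_t\le2m_jSA(1+\log T)\le\epsilon N_j/8.$$
Since $0\le b_t(z_t)\le\omega_t$, inequality (7) becomes
$$0.99\sum_tc(z_t)+\sum_t\sigma_t(G_t-\gamma_{j-1})\le7\epsilon N+\epsilon N_j/2.\tag{9}$$

Now suppose that the stage is complete, and let $X=N^{-1}\sum_tc(z_t)$. The values $G_t=\min\{2,G(w)\}$ are nonincreasing, because $\mathcal P$ and $w$ shrink. They are thus at least the final value $\gamma\ge0$. Using $N\ge N_j/2$ and $\sigma_t\in[1,9/8]$ in (9) gives
$$\gamma\le\gamma_{j-1}+8\epsilon-0.88X.\tag{10}$$
This proves the claimed bound on $\gamma_j$. It also shows that $\gamma<2$, so the final plan has $\theta=1$. Therefore
$$\rho+w_j+\nabla_qh_j\le\gamma\quad\text{throughout }\mathcal P.\tag{11}$$
Apply Lemma 4.1(ii) with $\kappa=128\epsilon/H$. It gives $0\le f_j\le8B$ and
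$$\rho+\nabla_qf_j\le(1-\tau)\rho+\tau(\gamma-w_j)-\kappa\Gamma_qf_j\le\gamma+\epsilon-w_j/2-\kappa\Gamma_qf_j,$$
which is (5). Inequality (11) also gives $w_j\le2+8B\le H<m_j$. Hence the learner's final counts $n_j$ are positive, and $n_jw_j=m_j$.

**Step 3. Stage 1 bounds the diameter.** At the end of stage 1, $D(\mathcal P)\le B$. Fix a target state, take $u$ from (F3), and put $u'=\Psi[u]-4h_1/\iota$. At each other state, use the action supplied by (F3). The Hellinger bound in (6) holds with $w_1$ for any two elements of $\mathcal P(z)$. Together with Lemma 4.1(i) and (11), it gives
$$\nabla_pu'\ge\Big(1-\frac{4w_1}\iota-4\epsilon_1\Big)+\frac4\iota(w_1-2)=\frac78-\frac8\iota\ge\frac12.$$
Since $\mathrm{sp}(u')\le2B$, fact (F3) yields $D(M)\le4B$. Consequently $D(\mathcal P)\le4B$ for as long as $\mathcal C$ is nonempty.

**Step 4. The certificate is accurate.** Let stage $j$ be complete. Consider any $(\gamma',v,b)$ such that $\mathrm{sp}(v)\le24B$ and $r+b+\nabla_pv\le\gamma'$ at all pairs. Then
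$$\nabla_p(f-v)\ge\gamma_{j-1}-\gamma'+b-c.$$
Apply Lemma 4.1(i) to $u=f-v$, with the learner's $\hat p$ as the first distribution and $p$ as the second. Multiply by $n_j(z)$ and sum. The sum $\sum_zn_j\nabla_{\hat p}\Psi[u]$ telescopes along the learner's rounds, so it is at most $HK$. By (C1) and (2), with $\sigma(z)\in[1,9/8]$,
$$\sum_zn_j\,\sigma\,(\gamma_{j-1}-\gamma'+b-c)\le HK+HS^2A\iota+\epsilon N\le2\epsilon N.\tag{12}$$

Let $\xi_i=\gamma_i-g(M)$, which is nonnegative by (5) and (F1). In (12), take $b=0$, $\gamma'=g(M)$, and $v$ from (F1) for the model $M$. Its span is at most $4B$ by (F2). We get $\xi_{j-1}\le\frac98X+2\epsilon$. Substituting in (10) gives
$$\xi_j\le\xi_{j-1}/4+11\epsilon_j.$$
Since $\xi_0\le1=16\epsilon_0$, induction yields $\xi_j\le22\epsilon_j$. This proves (a).

For $j\ge2$ we have $G_t\ge g(M)\ge\gamma_{j-1}-44\epsilon$. Thus (9) implies, whether or not the stage is complete, that the learner satisfies
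$$\sum_tc(z_t)=O(\epsilon N_j).\tag{13}$$
For $j=1$ this holds because $c\le1$.

**Step 5. Probes finish quickly.** Consider a probe of level $j$ in stage $k\ge j+2$. At $\theta=0$ its planned gain is at most $\gamma_{j-1}$, by (5) and (F1). The gain tends to infinity with $\theta$, since uniformly random actions in $M$ visit every pair with positive frequency. So the required $\theta$ exists.

The resulting $v$ satisfies $\nabla_pv\le2+w_j$. Adding (11) gives $\nabla_p(v+h_j)\le4$, so $\mathrm{sp}(v)\le16B+8B$ by (F2).

We may therefore apply (12) to this plan. With (13) and $n_jw_j=m_j$, it yields $\theta m_j|U|=O(\epsilon N_j+m_jSA)$. By (2),
$$\theta=O(SA\iota/|U|).$$
Over the visits to a pair $z$ made while $z\in U$, the values $w_j(z)$ sum to at most $4H\iota/\epsilon+w_j(z)\le5H\iota/\epsilon$. Order the pairs by the time they leave $U$, placing those still in $U$ last. The $i$-th pair from the end belongs to $U$ only while $|U|\ge i$. Hence
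$$\sum_t\theta_tw_j(z_t)\mathbf 1\{z_t\in U_t\}=O\big(HSA\iota^2\log(2SA)/\epsilon\big).$$

Slots and groups are nested. For $i<j$, the probe's slot therefore contains at most $\max\{1,2^{2j-k-i}\}\le2^{j-i-1}$ selected slots of level $i$. These occupy at most a fraction $2^{i-j-1}$ of it. So more than half of the slot is available to the probe, and $K\le SA+1/\epsilon$.

Now use (7) with $G_t-\gamma_{j-1}=8\epsilon$. The term $-w_j$ in the bonus absorbs $6\omega_t/\iota$. For the probe's own rounds, and for large $c_0$, this leaves
$$0.99\sum_tc(z_t)+\epsilon N\le O\big(HSA\iota^2\log(2SA)/\epsilon\big)<\epsilon\ell_j/2.$$
Thus $N<\ell_j/2$, and the probe must finish within its slot. By (8), its rounds satisfy
$$\sum_t(\gamma_{j-1}-R_t)\le O(\Lambda/\epsilon_j).\tag{14}$$

**Step 6. Conclusion.** In stage $k$, the learner contributes $O(\epsilon_kN_k)$ to the sum in (b), by (8) and (13). There are $\epsilon_j\epsilon_kN_k/\Lambda$ probes of level $j$, and (a) gives $\gamma_{k-1}\le\gamma_{j-1}+44\epsilon_k$. Summing (14) proves (b).

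For (c), both $M$ and $M'=(r',p')$ satisfy the finished probe's inequality (C2) for $f_j$. Since $U=\emptyset$, we have $2H\iota/(\epsilon n)\le w_j/2$ at every pair. Using (5) for $M$,
$$r'+\nabla_{p'}f_j-\frac\epsilon H\Gamma_{p'}f_j\le r+\nabla_pf_j+\frac\epsilon H\Gamma_pf_j+\frac{w_j}2+2\epsilon\le\gamma_j+2\epsilon.$$
Let $f'=f_j-\epsilon f_j^2/H$. Lemma 4.1(ii) gives
$$r'+\nabla_{p'}f'\le(1-\tau)r'+\tau(\gamma_j+2\epsilon)\le\gamma_j+3\epsilon.$$
Part (c) now follows from (F1). ∎

### 4.2 Proof of Proposition 2.6

Let $\iota_0=\iota/18$, and let $\mathbb E_t$ denote expectation given the past and $z_t$. Suppose that $X_t$ is adapted and $|\lambda X_t|\le1$, with $\lambda>0$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the processes $\exp\big(\pm\lambda\sum(X_t-\mathbb E_tX_t)-\lambda^2\sum\mathbb E_tX_t^2\big)$ are supermartingales. By Ville's inequality, with probability at least $1-2e^{-\iota_0}$,
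$$\Big|\sum_t(X_t-\mathbb E_tX_t)\Big|\le\lambda\sum_t\mathbb E_tX_t^2+\iota_0/\lambda\tag{15}$$
at all times. The sums may run over any predictably selected rounds.

At most $T$ routines play a round. We apply (15) at most $S^2AT+2SA+1$ times to each, conditionally on the history at its start. For large $c_0$, all these applications succeed with probability at least $1-\alpha/2$. On this event, fix $M=(r,p)$ as in the statement.

*Condition (C1).* On the visits to $z$, use $X_t=\mathbf 1\{s_{t+1}=x\}$ for each state $x$ and each $\lambda\in\{1,1/2,\dots,1/T\}$. Write $Y=\sum X_t$ and $\mu=\sum\mathbb E_tX_t$. If $\mu\le\iota_0$, then $\lambda=1$ gives $|Y-\mu|\le2\iota_0$. Otherwise $1/\lambda=\lceil\sqrt{\mu/\iota_0}\rceil$ gives $|Y-\mu|\le3\sqrt{\mu\iota_0}$. In both cases $(\sqrt Y-\sqrt\mu)^2\le9\iota_0$. Let $\bar p$ be the average of $p_t(z)$ over these visits. Then
$$\mathrm{hel}(\hat p,p)\le2\,\mathrm{hel}(\hat p,\bar p)+2\|\bar p-p\|_1\le S\iota/n+\epsilon/H.$$

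*Condition (C2).* On the visits to $z$, use $X_t=R_t+f(s_{t+1})-f(s_t)$ and $\lambda=\epsilon/(2H)$. We have $\lambda\mathbb E_tX_t^2\le\epsilon/H+(\epsilon/H)\Gamma_{p_t}f$. Replacing $M_t$ by $M$ in the mean and in this bound costs at most $|r_t-r|+16B\|p_t-p\|_1\le\epsilon/2$ per round. Dividing by $n$ gives (C2).

*Condition (C3).* Use $X_t=\Psi_t(s_{t+1})-\Psi_t(s_t)$ and $\lambda=1/H$. By Section 4.1, $|X_t|\le34B$. Replacing $p_t$ by $p$ therefore costs at most $68B\|p_t-p\|_1\le\epsilon$ per round. ∎

### 4.3 Proof of Theorem 2.7

We work on the event of Proposition 2.6, and intersect all time intervals with $[1,T]$. Put
$$\eta_j=2^{-17}\epsilon_j,\qquad\Phi(B,n)=\min\{n,\ \sqrt{BSAn}+BS^2A\}.$$
If $B\le32D$, then $d_H\le2^{16}d_D$. In that case, on an interval of variation at most $\eta_j$, each model of the interval is covered by every routine of level at most $j$ that has played only inside it.

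**Step 1. Runs that start quietly.** Suppose that a run starts at round $t$. We claim that, throughout stage 1 and as long as the variation since $t$ is at most $\eta_1$,
$$M_t\in\mathcal C\qquad\text{and}\qquad B\le2D(M_t).\tag{16}$$
Indeed, while $B\le2D$, coverage gives $M_t\in\mathcal C$. Then $D(\mathcal P)\le D(M_t)$, so the guess is doubled only when $B<D(M_t)$.

Let $W$ be the value of $\lceil2N_1\rceil$ at $B=2D$, so that $W=\tilde O(DS^2A)$. Call $t$ *calm* if $\Delta([t,t+W])\le\eta_1$. The length $N_1$ is proportional to $B$. Hence a run that starts at a calm round and lasts more than $W$ rounds completes stage 1 with $B\le2D$.

**Step 2. Epochs with small variation.** Consider an epoch $e$ of length $n_e$ and variation $\Delta_e\le\eta_1$. By (16), all its guesses are at most $2D$.

Any two models of the epoch have diameters within a factor of two. To see this, take $u$ from (F3) for one model, and note that $\nabla u$ changes by at most $\Delta_e\le1/2$ under the other.

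Suppose that a run started at $t'$ completes stage 1 with guess $B'$. Then $D(M_{t'})\le4B'$, by (16) and Theorem 2.4(a). Every guess $B$ in the epoch thus satisfies $B\le4D(M_{t'})\le16B'$. So the second alarm cannot occur. By (16), the first alarm cannot occur in stage 1.

If the epoch ends with an alarm, it therefore does so in a stage $k\ge2$ of a run with some guess $B'$. Coverage forces $\Delta_e>\eta_k$. Moreover,
$$4n_e\ge4N_{k-1}\ge N_k\ge B'SA\max\{\epsilon_k^{-2},S/\epsilon_k\}.$$
Every guess $B$ of the epoch then satisfies $\Phi(B,n_e)=O(n_e\epsilon_k)$, and so
$$\Phi(B,n_e)=O(n_e\Delta_e).\tag{17}$$
When $\Delta_e>\eta_1$, (17) is trivial. We conclude that every epoch except possibly the last satisfies (17) and has $\Delta_e>0$. In particular, there are at most $L$ epochs.

**Step 3. Inflated guesses are short-lived.** Let $J=\min\{L,\Delta/\eta_1\}$. At most $J$ epochs have $\Delta_e>\eta_1$. At most $WJ$ rounds are not calm, since each change lies in at most $W$ of the windows that define calmness.

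In each epoch with $\Delta_e>\eta_1$, *discard* the rounds before the start of the first run that completes stage 1 with $B\le2D$. If there is no such run, discard the whole epoch. By the second alarm, every remaining round is played with $B\le32D$.

Call a scale $i$ of an epoch *clean* if, in each of its $\iota$ periods of length $2^i$, at least half of the possible starting rounds are calm. Given the start of the epoch, a clean scale selects no calm round with probability at most $2^{-\iota}$. Outside an event of probability $\alpha/4$, this never happens.

Let $i$ be the largest scale whose periods are all entirely discarded, with $i=0$ if there is none. Then at most $\iota2^{i+2}$ rounds of the epoch are discarded. If $2^{i-1}\ge W$, scale $i$ cannot be clean, since Step 1 would then give a discarded run that completes stage 1 with $B\le2D$. So either $2^{i-1}<W$, or the epoch has more than $2^{i-2}$ rounds that are not calm.

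Summing over epochs, the discarded rounds contribute regret at most
$$\min\{T,O(\iota WJ)\}\le\tilde O\Big(\min\big\{DS^2AL,\ S\sqrt{DA\Delta T}\big\}\Big).\tag{18}$$

**Step 4. Increases in the gain are detected.** Consider a stage $k\ge3$ of a remaining run, and write
$$g(M_t)-R_t=(\gamma_{k-1}-R_t)+x_t,\qquad x_t=g(M_t)-\gamma_{k-1}.$$
By Theorem 2.4(b), the first terms sum to at most $O(k\epsilon_kN_k)$; a round that triggers an alarm adds at most 2. The terms $x_t\le25\epsilon_{k-2}$ sum to at most $100\epsilon_kN_k$.

Give every other round the *type* $j=\min\{i\ge1:x_t>25\epsilon_i\}$. Then $j\le k-2$ and $x_t\le50\epsilon_j$. Call a slot of level $j$ *revealing* if it contains a round of type $j$ and has variation at most $\eta_j$.

The run cannot continue beyond a selected revealing slot. If it did, the probe would be finished. For a round $t$ of type $j$ in the slot, $M_t$ would lie in the probe's confidence set. Parts (c) and (a) of Theorem 2.4 would then give
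$$g(M_t)\le\gamma_j+3\epsilon_j\le\gamma_{k-1}+25\epsilon_j,$$
which contradicts the definition of the type.

Because the models are fixed in advance, the revealing slots are determined before the stage's slots are selected. A group containing $y$ specified slots selects none of them with probability $1-y2^{j-k}\le\exp(-y2^{j-k})$. So the first $\iota2^{k-j}$ revealing slots are all missed with probability at most $e^{-\iota}$. Outside a further event of probability $\alpha/4$, this happens in no stage and at no level. The rounds of type $j$ in revealing slots then contribute at most
$$50\epsilon_j\cdot\ell_j\cdot\iota2^{k-j}=50\iota\Lambda/\epsilon_k\le50\iota\epsilon_kN_k.$$

We count the other rounds of type $j$ over the whole horizon. Let $\bar\Lambda=\tilde O(DSA)$ be the value of $\Lambda$ at $B=32D$, and let $\bar\ell_j=\lceil\bar\Lambda/\epsilon_j^2\rceil$. Each such round satisfies $\Delta([t-\bar\ell_j,t+\bar\ell_j])>\eta_j$. There are at most $\min\{T,\,2\bar\ell_jL,\,2\bar\ell_j\Delta/\eta_j\}$ of them. Their terms $x_t$ therefore sum to at most a constant times
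$$\min\Big\{\epsilon_jT,\ \frac{\bar\Lambda L}{\epsilon_j},\ \frac{\bar\Lambda\Delta}{\epsilon_j^2}\Big\}\le\min\Big\{\sqrt{\bar\Lambda LT},\ (\bar\Lambda\Delta)^{1/3}T^{2/3}\Big\}.\tag{19}$$
There are $O(\iota)$ types.

**Step 5. Summing over runs and epochs.** Consider a remaining run in epoch $e$, and let $B$ be the last guess with which it plays. Its attempts at stage 1 last at most $\min\{n_e,2N_1\}=\tilde O(\Phi(B,n_e))$ rounds in total. Its stage 2 lasts at most $64\epsilon_2N_2$ rounds.

Any stage $k\ge2$ that the run enters has $N_k\le4n_e$. Hence $k=O(\iota)$, and (2) gives
$$\epsilon_kN_k\le\min\{N_k,\ \sqrt{\Lambda N_k}+S\Lambda\}\le\tilde O(\Phi(B,n_e)).$$
An epoch has $O(\iota^2)$ runs. Apart from (18) and (19), the regret is therefore at most $\tilde O(\sum_e\Phi_e)$, where $\Phi_e$ is the largest value of $\Phi(B,n_e)$ among the remaining runs of epoch $e$, or zero if there are none.

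We always have $\Phi_e=O(\sqrt{DSAn_e}+DS^2A)$. Since there are at most $L$ epochs, Cauchy–Schwarz proves (3).

For every epoch but the last, combining this bound with (17) gives
$$\Phi_e=O\Big((DSA\Delta_e)^{1/3}n_e^{2/3}+\sqrt{DS^2A\Delta_en_e}\Big).$$
Now apply Hölder's inequality, using $\sum_en_e\le T$ and $\sum_e\Delta_e\le\Delta$. The last epoch has $\Phi_e=O(\sqrt{DSAT}+DS^2A)$. This proves (4). ∎

### 4.4 Proof of Proposition 2.10

We place the change in a poorly explored window, as Garivier and Moulines (2011) do for bandits. The states are 1 and 2, the actions are *stay* and *try*, and the agent starts in state 1. In $M^{\mathrm{pre}}$:

- *Stay* keeps the current state. It pays $1/2$ in state 1 and $0$ in state 2.
- *Try* pays $0$. From state 2 it leads to state 1. From state 1 it leads to state 2 with probability $1/(8T)$.

The model $M^h$ differs in two ways: this last probability is $1/h$, and *stay* pays $1$ in state 2. The optimality equations are solved by $g=1/2$, $v=(1/2,0)$ and by $g=1$, $v=(0,h)$, respectively. In both models the regret of every round is nonnegative.

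Under $M^{\mathrm{pre}}$, the expected number of tries is at most $2\mathcal R$. Take $k=\lceil16\mathcal R/h\rceil$ disjoint windows of length $\lfloor T/k\rfloor$. In one of them, the expected number of tries is at most $h/8$. Switch to $M^h$ at the start of that window.

Couple the two environments by using the same randomization for the agent and the same uniform variable for each round's transition. Both trajectories remain in state 1 until the end of the window unless one of the following happens:

- some uniform variable is at most $1/(8T)$;
- in the unchanged environment, some try in the window has its uniform variable at most $1/h$.

Each event has probability at most $1/8$. When neither occurs, every round of the window has regret at least $1/2$ in the changed environment. The expected regret is thus at least $\frac38\lfloor T/k\rfloor$. ∎

## 5 Conclusion

Restarting when repeated confidence sequences become incompatible gives optimal rates of dynamic regret in communicating MDPs, with no knowledge of the diameter or of the amount of change. The leading terms are also optimal in the diameter and in the numbers of states and actions. The argument rests on the fact that any model in a nonempty intersection supports the whole stationary analysis. An unknown bias span provably does not allow the same guarantee. We have not optimized the logarithmic factors, and we do not determine the best dependence on $S$ in the lower-order terms.
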